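\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wind}{wind}

\newtheorem{AThm}{Theorem}
\renewcommand{\theAThm}{\Alph{AThm}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Geodesics Orbiting a General Cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how often a geodesic winds around the tip of a cusp. Grieser and Lye did this for generalized warped products with a non-oscillating warping function, and left more general metrics open. We prove a winding law for cusps of any dimension and cross section in any Riemannian manifold, under a mild condition on the slope of the convex profile, and for all cusps of subanalytic surfaces in Euclidean space. The slope condition is optimal: whenever it fails, there is a cusp with that profile on which closed geodesics accumulate at the tip. Our law needs no non-oscillation condition. We show that this condition holds exactly when the law takes the form found by Grieser and Lye, and we answer their question on flat warping functions in the negative.
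\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The geodesic equations degenerate at a singular point, and geodesics that pass close to it can behave very differently from those near a smooth point. Grieser and Lye \cite{GL} described them for conical and cuspidal singularities whose metric is a generalized warped product. At a cusp they wind many times around the tip, and the number of turns obeys an explicit asymptotic law. However, the metric that a cusp inherits from an ambient space is usually not of this form \cite[Section 6.2]{GL}, and such metrics are left open in \cite[Section 2]{GL}.

Here we prove the winding law for inherited metrics. As a first example, take the surface
\[
\{(x/z^2)^2+(y/z^3)^2=1,\ z>0\}\cup\{0\}\subset\R^3 .
\]
Its cross sections shrink at different rates in the two directions, and no rotational symmetry is available. Theorem \ref{thm:B} shows that every geodesic which misses the tip by a small distance $\delta$ goes around it asymptotically $C/(8\delta)$ times, where $C=\int_{-\pi/2}^{\pi/2}\sqrt{\cos\vartheta}\,d\vartheta$.

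The precise statements are Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. In outline they say the following.

\begin{Thm}[Informal summary]
Consider a cusp with convex profile $f$ in a Riemannian manifold, where $f'(r+f(r))\sim f'(r)$, or a cusp of a subanalytic surface, with circumference asymptotic to $f(r)=cr^k$.
\begin{itemize}
\item A geodesic near the tip either hits it, or descends to a height $\delta>0$ and leaves again.
\item In the second case its angular length is asymptotically the same as in the exact warped product with warping function $f$.
\item This length, multiplied by $f'(\delta)$, converges if and only if $f$ is non-oscillating.
\end{itemize}
For every convex profile that violates the condition on $f'$, there is a cusp on which the first assertion is false.
\end{Thm}

\subsection{Setting}

A \textbf{warping function} is a convex $C^1$ function $f:[0,R_0)\to[0,\infty)$ which vanishes exactly at $0$. Following \cite{GL}, we call $f$ \textbf{non-oscillating} if, for $F=f^{-1}$, the limit
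\begin{equation}\label{eq:nonosc}
\mathfrak F(\sigma)=\lim_{\rho\to0}\frac{F'(\sigma\rho)}{F'(\rho)}
\end{equation}
exists locally uniformly for $\sigma\ge1$.

We consider three classes of spaces. In each of them a punctured neighbourhood of the singular point is identified with $(0,R)\times Y$, with coordinates $(r,y)$. Here $Y$ is a closed manifold of positive dimension with a metric $h$, and $R$ is always taken sufficiently small.

The first class consists of the \textbf{generalized warped products} of \cite{GL}, conical or cuspidal. These are the metrics $dr^2+f(r)^2h$, where $h=h_r$ satisfies $-2ch\le\partial_rh\le2ch$ for some constant $c$.

\begin{Def}\label{def:embedded}
Let $(M,G)$ be a smooth Riemannian manifold, with coordinates $(z,x)\in\R\times\R^{N-1}$ centred at $p$. Let $f$ be a warping function which is smooth away from $0$ and has $f'(0)=0$. A \textbf{cusp with profile $f$} is a set
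\[
X=\{(z,f(z)u(z,y)):0\le z<z_0,\ y\in Y\}
\]
with the induced metric, where $u:[0,z_0)\times Y\to\R^{N-1}$ is smooth and each $u(z,\cdot)$ is an embedding. We call $X$ an \textbf{admissible cusp} if $f$ satisfies the \textbf{slope condition}
\begin{equation}\label{eq:slope}
\lim_{z\to0}\frac{f'(z+f(z))}{f'(z)}=1 .
\end{equation}
\end{Def}

These sets are cuspidal singularities of type $[f]$ in the sense of \cite[Section 6.1]{GL}. We scale $G$ so that $|\partial_z|=1$ at $p$, and measure height by
\begin{equation}\label{eq:r}
r=z+\sum_i a_i(z)x^i,\qquad a_i(z)=\frac{G(\partial_z,\partial_{x^i})}{G(\partial_z,\partial_z)}\bigg|_{(z,0)} .
\end{equation}
On $X$ this function is asymptotic to the distance from $p$. It equals $z$ if the level sets of $z$ meet the axis orthogonally. Let $P$ be the orthogonal projection of $T_pM$ onto $\partial_z^\perp$. We give $Y$ the metric $h=\bar u^*G_p$, where $\bar u(y)=P(0,u(0,y))$.

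\begin{Def}\label{def:suban}
A \textbf{subanalytic cusp} is a germ at $0$ of a closed subanalytic set $X\subset\R^N$, with the metric induced by the Euclidean one, such that $X\setminus\{0\}$ is a smooth surface, the links $Y_r=X\cap\{|x|=r\}$ are connected, and the tangent cone is a ray. We put $r=|x|$.
\end{Def}

Disconnected links can be treated one component at a time. The length of $Y_r$ is asymptotic to $cr^k$ with $c>0$ and $k>1$, and we put $f(r)=cr^k$, $Y=\R/\Z$ and $h=dy^2$. The coordinate $y$ is constructed in Section \ref{sec:suban}, in such a way that $\{y=0\}$ is any prescribed subanalytic arc in $X$ ending at $0$. Up to an error of at most $1$, the \textbf{winding number} $\wind(\gamma)=|\int_\gamma dy|$ therefore counts the net number of times that $\gamma$ crosses this arc.

\subsection{Results}

All geodesics $\gamma=(r,y)$ have unit speed and are maximal in $(0,R)\times Y$.

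\begin{AThm}[Radial and winding geodesics]\label{thm:A}
On a generalized warped product, an admissible cusp or a subanalytic cusp, every geodesic has finite length and is either
\begin{description}
\item[radial] $r$ is strictly monotone with range $(0,R)$, or
\item[winding] $r\to R$ at both ends.
\end{description}
Every small $\delta>0$ occurs as the minimum of $r$ on a winding geodesic. If $r(0)=\delta$ is this minimum, then
\[
\bigl|r(t)-|t|\bigr|\le C\bigl(\delta+r(t)\,\eps(r(t))\bigr),
\]
where $C$ and the function $\eps$ do not depend on $\gamma$, and $\eps(r)\to0$ as $r\to0$.
\end{AThm}

For a winding geodesic we always arrange $r(0)=\delta=\min r$, and we call $\ell(\gamma)=\int|\dot y|_h\,dt$ its \textbf{angular length}. Limits as $\delta\to0$ are meant uniformly over all winding geodesics. Put
\begin{equation}\label{eq:Lambda}
\Lambda(\delta)=2\int_\delta^R\frac{f(\delta)\,dr}{f(r)\sqrt{f(r)^2-f(\delta)^2}},
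\qquad I(\alpha)=\int_{-\pi/2}^{\pi/2}\cos^\alpha\vartheta\,d\vartheta .
\end{equation}

\begin{AThm}[The winding law]\label{thm:B}
In the setting of Theorem \ref{thm:A} the following statements hold as $\delta\to0$.
\begin{enumerate}[label=(\alph*)]
\item $\ell(\gamma)\sim\Lambda(\delta)$.
\item $f'(\delta)\ell(\gamma)$ converges if and only if $f$ is non-oscillating. In that case $\mathfrak F(\sigma)=\sigma^{-\alpha}$ for some $\alpha\in[0,1]$, and the limit is $I(\alpha)$.
\item On a subanalytic cusp,
\[
\wind(\gamma)\sim\frac{I(1-1/k)}{ck}\,\delta^{1-k}.
\]
\item On a cusp with profile $f(z)=z^k$,
\[
\ell(\gamma)=\frac{I(1-1/k)}{k}\,\delta^{1-k}+
\begin{cases}O(\log\frac1\delta),&1<k\le2,\\ O(\delta^{2-k}),&k>2.\end{cases}
\]
\item On an admissible cusp, parametrise $y$ by $h$-arclength from $t=0$. Then its distance from the geodesic of $(Y,h)$ with the same initial vector tends to zero, uniformly on bounded parameter intervals.
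\end{enumerate}
\end{AThm}

The next theorem shows that \eqref{eq:slope} is the exact condition under which Theorem \ref{thm:A} holds for all cusps with a given profile.

\begin{AThm}[Necessity of the slope condition]\label{thm:C}
Let $f$ be a profile as in Definition \ref{def:embedded} which violates \eqref{eq:slope}. Then there is a cusp with profile $f$ in Euclidean $\R^3$, with $Y=S^1$, which carries a sequence of closed geodesics converging to the tip.
\end{AThm}

\begin{Rem}\mbox{}
\begin{enumerate}
\item Every non-oscillating profile is admissible. Indeed, the reciprocal of the quotient in \eqref{eq:slope} is $F'(\sigma\rho)/F'(\rho)$, with $\rho=f(z)$ and $\sigma=f(z+f(z))/f(z)\to1$. Every profile with bounded $f''$ is admissible too, because $f\le zf'$.
\item For a profile that violates \eqref{eq:slope}, interpolate $z^2$ linearly between the points $2^{-n}$ and round off the corners within distance $o(4^{-n})$.
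\item Part (c) has no direct analogue for cusps of higher dimension that shrink at several rates. The metric $dr^2+r^4dy_1^2+r^6dy_2^2$ has totally geodesic subcusps with $k=2$ and with $k=3$.
\end{enumerate}
\end{Rem}

\subsection{Methods, outline of proofs}

The argument in \cite{GL} uses the fact that the angular momentum $f(r)^2|\dot y|$ stays comparable to $f(\delta)$ along the whole geodesic. On a general cusp there is a torque which does not become small with $\delta$ (see \cite[Section 1.2]{GL2}), so this fact is not available.

We do not look for a normal form of the metric. We look for a unit vector field $T$ whose covariant derivative resembles that of $\partial_r$ in a warped product. The angle between $T$ and a geodesic then satisfies a scalar differential inequality. Near the lowest point this gives an approximate Clairaut relation. Further up we allow the relation to fail, and estimate only the integrated effect of the torque on the length. On an admissible cusp, $T$ is obtained from the generators $y=\mathrm{const}$ by averaging the slope of the profile. On a subanalytic cusp it is chosen to turn at a constant rate along each link, and it is controlled by the finiteness of the total curvature.

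Section \ref{sec:geom} lists the properties required of $T$, and Section \ref{sec:eq} derives the estimates along geodesics. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:proofs}. Section \ref{sec:disc} deals with sharpness and contains the proof of Theorem \ref{thm:C}. The vector fields are constructed in Section \ref{sec:metrics}.

\subsection{Related work and further remarks}

For generalized warped products, Theorem \ref{thm:A}, the asymptotics under condition \eqref{eq:nonosc}, and the analogue of Theorem \ref{thm:B}(e) are due to Grieser and Lye \cite{GL}. In that class they also prove a sharper radial estimate and the convexity of $r(t)$, as well as a comparison principle for exact warped products. We do not extend these three statements. The use of the angle as a parameter and formula \eqref{eq:LambdaU} are taken from their paper. Conical metrics were treated earlier by Melrose and Wunsch \cite{MW}.

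Grandjean and Grieser \cite{GG} study the geodesics that hit the tip, for a class of non-warped cusps of finite order. The closest later work is \cite{GL2}, which allows non-warped metrics on smooth necks degenerating to a cusp of finite order. Its winding theorem concerns geodesics that cross the waist obliquely, as the waist shrinks. Ours concerns geodesics that turn back on the singular space itself. For the cones and horns of real analytic surfaces and the lengths of their links see \cite{Gr}.

Dividing an excursion into an entering, a turning and an exiting period is familiar from billiards with cusps \cite{CM}. The analytic statement behind Theorem \ref{thm:B}(b) is a Mercerian theorem of Drasin--Shea type \cite{DS}. We give a short direct proof, using the extremal argument associated with the Choquet--Deny theorem \cite{CD}.

\section{Almost Warped Geometry}\label{sec:geom}

Throughout we write $\lambda=f'/f$. By convexity, $\lambda(r)\ge1/r$.

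\begin{Def}\label{def:aw}
A metric on $(0,R_0)\times Y$ is \textbf{almost warped}, with respect to $f$ and $h$, if there are a $C^1$ unit vector field $T$ and nonnegative functions $\eps,b,\kappa$ of $r$ with the following properties. The function $\eps$ is nondecreasing and tends to $0$ at $0$, $b$ is $C^1$, $\kappa$ is measurable, and
\begin{equation}\label{eq:W0}
b\le\eps,\qquad |b'|\le\eps\lambda,\qquad\kappa\le\eps\lambda .
\end{equation}
Moreover, every unit vector $V=\xi T+W$ with $W\perp T$ satisfies
\begin{align}
|dr(V)-\xi|&\le\eps|\xi|+b,\label{eq:W1}\\
|\nabla_VT-\lambda W|&\le\eps\lambda|W|+\kappa,\label{eq:W2}\\
\bigl||dy(V)|_h-|W|/f\bigr|&\le\eps|W|/f+\kappa.\label{eq:W3}
\end{align}
\end{Def}

Thus $b$ bounds the tilt of the level sets of $r$, and $\kappa$ bounds the curvature of the integral curves of $T$, which causes the torque.

\begin{Prop}\label{prop:aw}
The spaces in Theorem \ref{thm:A} are almost warped, with the following additional properties.
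\begin{enumerate}[label=(\alph*)]
\item For a generalized warped product, $b=\kappa=0$.
\item For an admissible cusp, $b=O(f')$ and $\kappa$ is integrable. If $f(z)=z^k$, then $\eps=O(r+r^{k-1})$ and $\kappa=O(1+r^{k-2})$.
\item For a subanalytic cusp there is a continuous unit field $T^\perp$ orthogonal to $T$ such that \eqref{eq:W3} holds in the signed form
$|dy(V)-\ip{V}{T^\perp}/f|\le\eps|W|/f+\kappa$.
\end{enumerate}
\end{Prop}

For (a) take $T=\partial_r$. Then $\nabla_VT=\lambda W+\frac12h^{-1}(\partial_rh)W$, so $\eps=cr$ works. Parts (b) and (c) are proved in Section \ref{sec:metrics}.

We record some facts about $\Lambda$. Let $U=F'$ on $(0,f(R))$ and $U=0$ on $[f(R),\infty)$. This function is nonincreasing. The substitution $\cos\vartheta=f(\delta)/f(r)$ gives
\begin{equation}\label{eq:LambdaU}
\Lambda(\delta)=2\int_0^{\pi/2}H(\vartheta)\,d\vartheta,\qquad H(\vartheta)=U\Bigl(\frac{f(\delta)}{\cos\vartheta}\Bigr).
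\end{equation}
Hence $\Lambda$ is nonincreasing, $\Lambda\le\pi/f'$, and $\Lambda(\delta)\to\infty$ if $f'(0)=0$. Also
\begin{equation}\label{eq:power}
\Lambda(\delta)=\frac{I(1-1/k)}{ck}\,\delta^{1-k}+O(\delta^k)\qquad\text{if }f(r)=cr^k .
\end{equation}
Finally, \eqref{eq:Lambda} and the monotonicity of $f'$ show that
\begin{equation}\label{eq:Lambda0}
\Lambda_0(r):=f(r)\int_r^Rf^{-2}\ \le\ \min\Bigl(\frac{\Lambda(r)}2,\frac1{f'(r)}\Bigr).
\end{equation}

On a cusp with profile $f$ we work in finitely many charts of $Y$ and use the frame
\begin{equation}\label{eq:frame}
Z=(1,f'u+f\partial_zu),\qquad E_i=(0,\partial_iu).
\end{equation}
The coordinate fields of $(z,y)$ are $Z$ and $f(z)E_i$. The frame has a linearly independent limit as $z\to0$. Since $dr(Z)=1+O(f')$, the pair $(r,y)$ is a coordinate system near the tip, and $r-z=O(f(z))$. If the cusp is admissible, then for each fixed $K$
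\begin{equation}\label{eq:window}
f(w)\sim f(z),\quad f'(w)\sim f'(z)\qquad\text{uniformly for }|w-z|\le Kf(z),\ z\to0 .
\end{equation}
The first relation holds because $f'\to0$. It implies that a bounded number of steps $w\mapsto w+f(w)$ crosses the interval, so the second follows from \eqref{eq:slope}.

\section{Geodesic equations}\label{sec:eq}

In this section the metric is almost warped, and $R$ is so small that $\eps(R)\le\eps_0$, a small absolute constant. All constants $C$ and all implied constants are absolute.

\subsection{The differential inequalities}

Along a geodesic define $\theta\in[-\frac\pi2,\frac\pi2]$ by $\sin\theta=\ip{\dot\gamma}{T}$. Since $\frac\pi2-\theta$ is the angle between two $C^1$ unit vector fields along $\gamma$, the function $\theta$ is locally Lipschitz. It is $C^1$ where $\cos\theta>0$. We have
\begin{align}
|\dot r-\sin\theta|&\le\eps|\sin\theta|+b,\label{eq:E1}\\
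|\dot\theta-\lambda\cos\theta|&\le\eps\lambda\cos\theta+\kappa,\label{eq:E2}\\
\bigl||\dot y|_h-\cos\theta/f\bigr|&\le\eps\cos\theta/f+\kappa.\label{eq:E3}
\end{align}
The first and third are \eqref{eq:W1} and \eqref{eq:W3}. For the second, write $\dot\gamma=\sin\theta\,T+W$. Then $\dot\theta\cos\theta=\ip{W}{\nabla_{\dot\gamma}T}$ and $|W|=\cos\theta$, so \eqref{eq:W2} gives \eqref{eq:E2} wherever $\cos\theta>0$. On the set where $\cos\theta=0$ we have $\dot\theta=0$ almost everywhere, so \eqref{eq:E2} holds almost everywhere there too.

Call $\gamma$ \textbf{descending}, \textbf{turning} or \textbf{ascending} at a given time according as $\theta\le-\frac\pi4$, $|\theta|\le\frac\pi4$ or $\theta\ge\frac\pi4$. By \eqref{eq:W0},
\begin{align}
\dot\theta&=(1+O(\eps))\lambda\cos\theta\ge\frac\lambda2\ge\frac1{2r},\quad|\dot r|\le1&&\text{if }|\theta|\le\tfrac\pi4,\label{eq:turn}\\
\dot r&=(1+O(\eps))\sin\theta,\quad|\dot r|\ge\tfrac12&&\text{if }|\theta|\ge\tfrac\pi4.\label{eq:asc}
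\end{align}
In particular $\theta$ crosses $\pm\frac\pi4$ only upwards. The three phases therefore occupy consecutive, possibly empty, time intervals.

\subsection{The turning phase}

The function $1/f'$ may drop abruptly, so a small error in $r$ can change it by a large factor. We avoid this difficulty by comparing angles and using only the monotonicity of $H$.

\begin{Lem}\label{lem:turn}
Suppose that $r(0)=\delta=\min r<R/2$, and put $\bar\eps=\eps(2\delta)$. Then $\theta$ reaches $\frac\pi4$ at a time $t_1\in(0,4\delta]$, and $r<2\delta$ on $[0,t_1]$. If $\cos\vartheta_1=f(\delta)/f(r(t_1))$, then $\vartheta_1=\frac\pi4+O(\bar\eps)$ and
\[
\int_0^{t_1}|\dot y|_h\,dt=\int_0^{\vartheta_1}H\,d\vartheta+O\Bigl(\bar\eps\,(1+\Lambda(\delta))+\frac{b(\delta)}{f'(\delta)}\Bigr).
\]
\end{Lem}

\begin{proof}
Put $b_0=b(\delta)\le\bar\eps$. Since $\dot r(0)=0$, \eqref{eq:E1} gives $|\theta(0)|\le2b_0$. During the turning phase we use $\phi=\theta-\theta(0)\ge0$ as a parameter. The function $x=\log(f(r)/f(\delta))\ge0$ satisfies
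\begin{equation}\label{eq:dx}
\frac{dx}{d\phi}=\frac{\lambda\dot r}{\dot\theta}=(1+O(\eps))\tan\theta+O(b).
\end{equation}
So $x=O(\phi)$ and $x\le\log\sqrt2+O(\eps_0)<\log2$. Thus $f(r)<2f(\delta)\le f(2\delta)$. With \eqref{eq:turn} this proves the first assertion.

By \eqref{eq:W0}, $b\le b_0+\bar\eps x$. Hence \eqref{eq:dx} becomes $dx/d\phi=\tan\phi+O(\bar\eps\phi+b_0)$, and
\[
x=-\log\cos\phi+O(\bar\eps\phi^2+b_0\phi).
\]
Define $\vartheta\in[0,\frac\pi2)$ by $x=-\log\cos\vartheta$. Since $|\int_\phi^\vartheta\tan|\ge\frac12\phi|\vartheta-\phi|$, we obtain
\begin{equation}\label{eq:clairaut}
|\vartheta-\phi|\le C(\bar\eps\phi+b_0).
\end{equation}
The final value of $\phi$ is $\phi_1=\frac\pi4+O(\bar\eps)$, so $\vartheta_1=\frac\pi4+O(\bar\eps)$.

We have $1/f'(r)=H(\vartheta)$, so \eqref{eq:E3} and \eqref{eq:turn} give
\[
|\dot y|_h\,dt=\bigl((1+O(\bar\eps))H(\vartheta)+O(\bar\eps)\bigr)\,d\phi .
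\]
Extend $H$ to negative arguments by $H(0)=1/f'(\delta)$. By \eqref{eq:clairaut},
\[
H\bigl((1+C\bar\eps)\phi+Cb_0\bigr)\le H(\vartheta)\le H\bigl((1-C\bar\eps)\phi-Cb_0\bigr).
\]
The integral of either bound over $[0,\phi_1]$ is $1+O(\bar\eps)$ times the integral of $H$ from $\pm Cb_0$ to $\vartheta_1+O(\bar\eps)$. Moving the lower limit to $0$ costs $O(b_0H(0))$. Moving the upper limit to $\vartheta_1$ costs $O(\bar\eps H(\frac\pi8))$, and $H(\frac\pi8)=O(\Lambda(\delta))$ by \eqref{eq:LambdaU}.
\end{proof}

\subsection{The ascending phase}

\begin{Lem}\label{lem:asc}
Suppose that $\gamma$ ascends from height $r_1$ to $R$, and regard $v=\cos\theta$ as a function of $r\in[r_1,R)$. Then
\begin{equation}\label{eq:vbound}
v(r)\le(r_1/r)^{3/4}+3\eps(r).
\end{equation}
For every constant $J\ge0$ the function $w=v-J/f$ satisfies
\begin{equation}\label{eq:tail}
\int_{r_1}^R\frac{|w|}{f}\,dr\le|w(r_1)|\Lambda(r_1)+CJ\int_{r_1}^R\frac{\eps}{f^2}\,dr+C\int_{r_1}^R\kappa\Lambda\,dr .
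\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:asc}, $v'=-(1+O(\eps))\dot\theta$. So, almost everywhere,
\begin{equation}\label{eq:v}
|v'+\lambda v|\le C\eps\lambda v+2\kappa .
\end{equation}
This gives $(f^{3/4}v)'\le2\kappa f^{3/4}\le\frac83\eps\,(f^{3/4})'$. Integrating and using $f(r_1)/f(r)\le r_1/r$, we get \eqref{eq:vbound}.

Next, $(fw)'=f(v'+\lambda v)$. Integrate from $r_1$ to $r$, divide by $f(r)^2$ and integrate again. By \eqref{eq:v} and Fubini's theorem,
\[
\int_{r_1}^R\frac{|w|}f\le|w(r_1)|\Lambda_0(r_1)+\int_{r_1}^R(C\eps\lambda v+2\kappa)\Lambda_0 .
\]
By \eqref{eq:Lambda0}, $\lambda v\Lambda_0\le v/f\le J/f^2+|w|/f$ and $2\Lambda_0\le\Lambda$. Since $C\eps\le\frac12$, the term containing $|w|/f$ can be absorbed on the left.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:turn} and \eqref{eq:asc}, the three phases last at most $2R$, $\pi R$ and $2R$. So $\gamma$ has finite length and $r$ has a limit at each end. By maximality these limits are $0$ or $R$.

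During the turning phase $|\frac d{dt}\log f|\le\lambda\le2\dot\theta$, so $\log f$ varies by at most $\pi$. Consequently $r\to0$ at the final end is possible only if $\gamma$ descends throughout, and at the initial end only if it ascends throughout. This proves the dichotomy.

For small $a>0$ let $\gamma_a$ start at $(a,y_0)$ orthogonally to $T$, with initial vector continuous in $a$. By the bound on $\log f$, it is winding and has times at which $\theta<-\frac\pi4$ and $\theta>\frac\pi4$. These inequalities persist at the same times for nearby $a$, and the minimum of $r$ is attained between them. So this minimum is continuous in $a$. It lies in $(0,a]$, and hence takes every small positive value.

The radial estimate is trivial for $\delta\ge R/2$. Otherwise Lemma \ref{lem:turn} gives it for $0\le t\le t_1$. For $t\ge t_1$ we have $|dt/dr-1|\le C(\eps+v^2)$, and we integrate using \eqref{eq:vbound} with $r_1=r(t_1)<2\delta$. Negative times follow by reversing $\gamma$.
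\end{proof}

Theorem \ref{thm:B} rests on the following quantitative statement.

\begin{Prop}\label{prop:error}
For an almost warped metric, every winding geodesic with $\delta<R/2$ satisfies $|\ell(\gamma)-\Lambda(\delta)|\le C\mathcal E(\delta)$, where
\[
\mathcal E(\delta)=\eps(2\delta)(1+\Lambda(\delta))+f(\delta)\int_\delta^R\frac\eps{f^2}\,dr+\frac{b(\delta)}{f'(\delta)}+\int_\delta^R\kappa\,(1+\Lambda)\,dr .
\]
\end{Prop}

\begin{proof}
By time reversal it suffices to show that the part $t\ge0$ has angular length $\frac12\Lambda(\delta)+O(\mathcal E(\delta))$. Lemma \ref{lem:turn} deals with $[0,t_1]$. Put $r_1=r(t_1)$, $v_0=f(\delta)/f$ and $w=v-v_0$. The same lemma gives $w(r_1)=O(\bar\eps)$, and $v,v_0\le\frac34$ on $[r_1,R)$. There \eqref{eq:E3} and \eqref{eq:asc} yield
\[
|\dot y|_h\frac{dt}{dr}=\frac{(1+O(\eps))\,v}{f\sqrt{1-v^2}}+O(\kappa)
=\frac{v_0}{f\sqrt{1-v_0^2}}+O\Bigl(\frac{|w|+\eps v_0}f+\kappa\Bigr).
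\]
The first term on the right integrates to $\int_{\vartheta_1}^{\pi/2}H\,d\vartheta$. The error integrates to $O(\mathcal E(\delta))$, by \eqref{eq:tail} with $J=f(\delta)$. Now use \eqref{eq:LambdaU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
We show that $\mathcal E=o(\Lambda)$. Since $\Lambda(\delta)\ge\Lambda(R/2)>0$, this is clear for the first term of $\mathcal E$. For any fixed $a\in(0,R)$, the second term is at most $\eps(a)\Lambda(\delta)+Rf(\delta)/f(a)^2$ by \eqref{eq:Lambda0}. So it is $o(\Lambda)$ as well.

For the last two terms we use Proposition \ref{prop:aw}. They vanish for generalized warped products. On an admissible cusp $\Lambda(\delta)\to\infty$, the third term is bounded, and the fourth is at most
\[
(1+\Lambda(\delta))\int_0^a\kappa+(1+\Lambda(a))\int_0^R\kappa
\]
for every $a$. On a subanalytic cusp $b/f'=o(\delta^{1-k})$ and $\kappa(1+\Lambda)=o(r^{-k})$. By \eqref{eq:power} and $k>1$, this suffices.
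\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Every small $\delta$ occurs and $f'\Lambda\le\pi$, so by (a) we may replace $\ell(\gamma)$ with $\Lambda(\delta)$. Put $\rho=f(\delta)$ and $Q(t)=2(e^{2t}-1)^{-1/2}$. Then $\int_0^\infty Q=\pi$, and \eqref{eq:LambdaU} reads
\begin{equation}\label{eq:conv}
f'(\delta)\Lambda(\delta)=\int_0^\infty\frac{U(e^t\rho)}{U(\rho)}\,Q(t)\,dt .
\end{equation}
If $f$ is non-oscillating, this converges by dominated convergence, as in \cite{GL}.

Conversely, suppose that it converges to $C_*$. The positive function $f\Lambda_0\le r$ tends to $0$ at $0$, and its derivative is $2f'\Lambda_0-1\le f'\Lambda-1$. Hence $C_*\ge1$.

Fix $a>0$, and choose $\rho_n\to0$ along which $U(e^a\rho)/U(\rho)$ tends to its upper limit $m$. By Helly's theorem we may assume that $U(e^x\rho_n)/U(\rho_n)\to\psi(x)$ for all $x\ge0$, where $\psi$ is nonincreasing. Then $\psi(0)=1$, $\psi(a)=m$ and $\psi(x+a)\le m\psi(x)$. Applying \eqref{eq:conv} at $e^x\rho_n$ gives
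\begin{equation}\label{eq:psi}
C_*\psi(x)=\int_0^\infty\psi(x+t)Q(t)\,dt\qquad(x\ge0).
\end{equation}
If $t_0>0$ satisfies $\int_0^{t_0}Q\le C_*/2$, this implies $\psi(x+t_0)\ge C_*\psi(x)/2\pi$. So $\psi$ is positive, and $m=e^{-\alpha a}$ for some $\alpha\ge0$.

Equation \eqref{eq:psi} at $0$ and at $a$ gives $\int_0^\infty(m\psi(t)-\psi(t+a))Q(t)\,dt=0$. The integrand has one sign, so $e^{\alpha x}\psi(x)$ is $a$-periodic almost everywhere. Multiplying \eqref{eq:psi} by $e^{\alpha x}$ and integrating over a period, we find
\[
C_*=\int_0^\infty e^{-\alpha t}Q(t)\,dt=I(\alpha).
\]
Since $I$ is strictly decreasing, $\alpha$ is determined by $C_*$. The same argument applies to the lower limit. Therefore $U(\sigma\rho)/U(\rho)\to\sigma^{-\alpha}$ for all $\sigma\ge1$, and by monotonicity the convergence is locally uniform. Finally, $\alpha\le1$ because $U$ is integrable at $0$.
\end{proof}

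\begin{proof}[Proof of Theorem \ref{thm:B}(c) and (d)]
For (c), consider the largest time interval around $0$ on which $\cos\theta>0$. There $\ip{\dot\gamma}{T^\perp}$ has a fixed sign, say positive, so $\dot y\ge-\kappa$ by Proposition \ref{prop:aw}(c). If $\cos\theta$ vanishes at a positive time, apply \eqref{eq:tail} with $J=0$, starting at the first such time. It shows that the subsequent angular length is $O(\int_\delta^R\kappa(1+\Lambda))$. The same holds for negative times. Moreover $\int\kappa\,dt=O(\bar\eps+\int_\delta^R\kappa)$ by \eqref{eq:turn} and \eqref{eq:asc}. Hence the negative part of $\dot y$ has integral $O(\mathcal E)$, and $\ell(\gamma)-\wind(\gamma)=O(\mathcal E)=o(\Lambda)$. Now use (a) and \eqref{eq:power}.

For (d), put $\nu=\min(1,k-1)$. Proposition \ref{prop:aw}(b) gives
\[
\mathcal E(\delta)=O\Bigl(\delta^{\nu+1-k}+1+\int_\delta^Rr^{\nu-k}\,dr\Bigr),
\]
and the claim follows from Proposition \ref{prop:error} and \eqref{eq:power}.
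\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(e)]
Let $\tau=t/f(\delta)$ range over a fixed bounded interval. Then $z-\delta=O(f(\delta))$, so $f(z)\sim f(r)\sim f(\delta)$. Also $\theta\to0$, because $\theta(0)\to0$ and $|d\theta/d\tau|\le2f'(r)$. By \eqref{eq:E3}, the velocity $y'=dy/d\tau$ satisfies $|y'|_h\to1$.

By \eqref{eq:frame}, $\dot\gamma=\dot z\,\partial_z+(0,\partial_ju(0,y))y'^j+o(1)$. Since $\theta\to0$, \eqref{eq:E1} gives $\dot r\to0$. By \eqref{eq:r} this means $G_p(\dot\gamma,\partial_z)\to0$. Hence $\dot\gamma=\partial_j\bar u\,y'^j+o(1)$. Put $\eta_i=G(\dot\gamma,E_i)$. The acceleration of $\gamma$ in $M$ is normal to $X$, so
\[
\dot\eta_i=G\bigl(\dot\gamma,(0,\partial_i\partial_ju)\bigr)\dot y^j+O(1).
\]
It follows that
\[
\eta_i=h_{ij}y'^j+o(1),\qquad \frac{d\eta_i}{d\tau}=\tfrac12(\partial_ih_{jl})\,y'^jy'^l+o(1).
\]
Up to uniformly small errors, these are Hamilton's equations for the geodesics of $h$. Gronwall's inequality finishes the proof.
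\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{A flat warping function that oscillates}

Question 1 of \cite{GL} asks whether \eqref{eq:nonosc} holds, with $\mathfrak F(\sigma)=1/\sigma$, whenever $f$ vanishes to infinite order. The answer is no. We adapt the finite order example of \cite[Section 5.2]{GL}. For $w=\log(1/\rho)\ge5$ let
\[
F(\rho)=\int_w^\infty\frac{2+\sin t}{t^2}\,dt,\qquad\text{so that}\qquad F'(\rho)=e^w\,\frac{2+\sin w}{w^2}.
\]
The derivative of $\log F'$ with respect to $w$ is at least $1-1/\sqrt3-2/w>0$. So $F$ is concave and $f=F^{-1}$ is convex. From $1/w\le F\le3/w$ we get $e^{-3/r}\le f(r)\le e^{-1/r}$. Since $dw/dr=-w^2/(2+\sin w)$, every derivative of $f=e^{-w}$ tends to $0$ at $0$. Thus $f$ is smooth and flat. However,
\[
\frac{F'(\sigma\rho)}{F'(\rho)}\sim\frac1\sigma\cdot\frac{2+\sin(w-\log\sigma)}{2+\sin w}
\]
has no limit for $\sigma=e^\pi$. For this $f$, Theorem \ref{thm:B} gives the asymptotics of $\ell(\gamma)$ and shows that $f'(\delta)\ell(\gamma)$ does not converge.

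\subsection{The error term}

The exponent $2-k$ in Theorem \ref{thm:B}(d) cannot be improved. Take $k>2$ and the surface of revolution of radius $z^k(1+z)$, that is, $u=(1+z)(\cos y,\sin y)$. The inverse of the radius function has derivative $\frac1k\rho^{1/k-1}-\frac2{k^2}\rho^{2/k-1}+O(\rho^{3/k-1})$. By Clairaut's relation, $\ell(\gamma)$ is given up to $O(1)$ by \eqref{eq:LambdaU}, with the radius function in place of $f$. So
\[
\ell(\gamma)=\frac{I(1-\frac1k)}k\,\delta^{1-k}-\frac{(k-1)I(1-\frac1k)+2I(1-\frac2k)}{k^2}\,\delta^{2-k}+o(\delta^{2-k}).
\]

\subsection{Why the slope condition?}

If the cross section is tilted and lies far from the axis, a sudden increase of $f'$ makes the circumference of the cusp decrease for a while. This creates a neck.

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Step 1: choice of heights.} Fix a small $z_0$, and define $z_j\downarrow0$ by $z_j+f(z_j)=z_{j-1}$. Put $m_j=f'(z_{j-1})/f'(z_j)\ge1$. On $[z_{j+1},z_j]$ the quotient in \eqref{eq:slope} is at most $m_jm_{j+1}$. So for some $\eta>0$ the set $\{j:m_j\ge1+\eta\}$ is infinite.

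On the other hand $f(z_{j-1})/f(z_j)\to1$ and $f'\ge f$, which gives $\sum_{i\le j}\log m_i=o(j)$. The set thus has density zero. Hence there are infinitely many $j$ with $m_j\ge1+\eta$ and $m_{j-1},\dots,m_{j-9}<1+\eta$. From now on $j$ is a large index of this kind.

Put $s=f(z_j)$ and $\mu=f'(z_j+10s)$. Then $\mu\to0$ as $j\to\infty$, and $\mu\le f'(z_{j-10})\le(1+\eta)^9f'(z_{j-1})$. Define $\varphi$ on $[-10,10]$ by $f(z_j+s\zeta)=s(1+\mu\varphi(\zeta))$. This function is convex and satisfies
\[
\varphi(0)=0,\qquad0\le\varphi'\le1,\qquad\varphi'(1)-\varphi'(0)\ge\eta_1:=\eta(1+\eta)^{-10}.
\]

\emph{Step 2: the surface.} Let $A=(2\pi+2)/\eta_1$, $u(y)=(A+\cos y,\sin y)$ and $G=(dz+dx^1)^2+|dx|^2$. Then $r=z+x^1$, and $(r,x)$ are Euclidean coordinates. Define
\[
\Phi(a)=\int_0^{2\pi}\varphi(a-\cos y)(1+A\cos y)\,dy .
\]
For $a\in[\frac14,\frac34]$,
\[
\Phi'(a)\le2\pi-2A\int_0^{\pi/2}\bigl(\varphi'(a+\cos y)-\varphi'(a-\cos y)\bigr)\cos y\,dy\le2\pi-A\eta_1 .
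\]
Here we used that the difference in the integrand is nonnegative, and is at least $\eta_1$ where $\cos y\ge\frac34$. Therefore $\Phi(\frac34)\le\Phi(\frac14)-1$.

\emph{Step 3: lengths of loops.} Rescale by $\hat x=x/s$ and $\hat r=(r-z_j)/s-A$. In this step lengths refer to the rescaled surface, and constants depend only on $A$. On the part $|\hat r|\le4$ we use the coordinates $(\hat r,y)$, and we have
\[
\hat x=(1+\mu\varphi(\zeta))u(y),\qquad\zeta=\hat r-\cos y+O(\mu),\qquad d\hat x=u'(y)\,dy+O(\mu).
\]
Consider a loop of degree one and length $L\le7$ which meets $\{\hat r=a\}$, where $a\in[\frac14,\frac34]$. It stays in $|\hat r|\le4$, and $\oint|dy|\le8$. Put $V=\oint|d\hat r|$ and $B=\oint|d\hat x|$. Since $-\ip{u}{u''}=1+A\cos y$, integration by parts gives
\begin{equation}\label{eq:calib}
\begin{split}
B\ge\oint\ip{d\hat x}{u'}&=\oint(1+\mu\varphi(\zeta))(1+A\cos y)\,dy\\
&=2\pi+\mu\Phi(a)+O(\mu V+\mu^2).
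\end{split}
\end{equation}
Also $L\ge\sqrt{B^2+V^2}$, so $L\ge B+V^2/14$. Minimising over $V$ yields $L\ge2\pi+\mu\Phi(a)-O(\mu^2)$.

For the loop $\{\hat r=\frac34\}$ we have $V=0$, and the inequality in \eqref{eq:calib} is an equality up to $O(\mu^2)$. Its length is thus $2\pi+\mu\Phi(\frac34)+O(\mu^2)$. For large $j$ it is strictly shorter than every loop of degree one that meets $\{\hat r=\frac14\}$.

\emph{Step 4: the closed geodesics.} Let $\Gamma_j$ be a shortest loop of degree one in the compact annulus $\{\hat r\ge\frac14,\ r\le R\}$. By Step 3 it avoids the lower boundary, and its original length is at most $7f(z_j)\to0$. For each fixed $r_*>0$, the loops of degree one that meet $\{r\ge r_*\}$ have lengths bounded away from zero. Hence $\Gamma_j$ converges to the tip. For large $j$ it avoids the upper boundary as well, and so it is a closed geodesic.
\end{proof}

\section{Metrics on cusps}\label{sec:metrics}

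It remains to construct the vector fields of Proposition \ref{prop:aw}.

\subsection{Admissible cusps}

The natural candidate is $T_0=Z/|Z|$. Its derivative contains $f''$, which \eqref{eq:slope} does not control pointwise. We modify $T_0$ so that $f''$ occurs only in the direction normal to $X$.

\begin{proof}[Proof of Proposition \ref{prop:aw}(b)]
Put
\[
D(z)=f'(z+f(z))-f'(z),\qquad q(z)=\frac{f(z+f(z))-f(z)}{f(z)}.
\]
Then $D=o(f')$ by \eqref{eq:slope}. Differentiation gives $fq'=D+f'\cdot(f'(z+f)-q)$. By convexity, for small $z$,
\begin{equation}\label{eq:q}
0\le q-f'\le D,\qquad0\le q'\le2D/f .
\end{equation}

Regard $z\ge0$, $\rho$ and $m$ as independent small parameters. At the point $(z,\rho u(z,y))$ of $M$, normalise the vector $(1,mu+\rho\partial_zu)$ and write the result as
\[
\mathbf t_m+\sqrt{1-|\mathbf t_m|^2}\;\mathbf n_m .
\]
Here $\mathbf t_m$ lies in the span of the $E_i$, and $\mathbf n_m$ is a unit vector orthogonal to this span. Both are smooth in $(z,\rho,m,y)$, and $|\mathbf t_m|$ stays away from $1$. Define
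\[
\mathbf T(z,\rho,m,\tilde m,y)=\mathbf t_{\tilde m}+\sqrt{1-|\mathbf t_{\tilde m}|^2}\;\mathbf n_m,
\qquad T=\mathbf T(z,f,f',q,y).
\]
Until further notice, all functions of one variable are evaluated at $z$. The field $T$ is a unit tangent field on $X$, and $T_0=\mathbf T(z,f,f',f',y)$. By \eqref{eq:q}, $T-T_0$ and its $y$-derivatives are $O(D)$.

Neither the $E_i$ nor the base point depend on $m$. So $\partial_m\mathbf T$ is orthogonal to the $E_i$ and to $\mathbf n_m$, which means that it is normal to $X$. Let $\Pi$ be the orthogonal projection onto $TX$. The Christoffel symbols of $G$ are bounded, so
\[
\nabla_ZT=\Pi\bigl(\partial_z\mathbf T+f'\partial_\rho\mathbf T+f''\partial_m\mathbf T+q'\partial_{\tilde m}\mathbf T\bigr)+O(1)=O(1+D/f).
\]
From \eqref{eq:frame} we get $\nabla_{E_i}Z=\lambda E_i+O(1)$, and therefore
\[
\nabla_{E_i}T=\nabla_{E_i}T_0+O(D/f)=\frac\lambda{|Z|}\bigl(E_i-\ip{E_i}{T_0}T_0\bigr)+O(1+D/f).
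\]

Let $V=\xi T+W$ be a unit vector. Its component orthogonal to $T_0$ is $W+O(D)$. By the definition of $h$, this component has length $(1+O(z+f'))f\,|dy(V)|_h$. Also $|Z|=1+O(z+f')$. Hence
\begin{align*}
\nabla_VT&=(1+O(z+f'))\,\lambda W+O(1+D/f),\\
|dy(V)|_h&=(1+O(z+f'))\,|W|/f+O(D/f).
\end{align*}
By \eqref{eq:r}, $dr=G(\partial_z,\cdot)/|\partial_z|^2+O(f)$ along $X$, while $T=\partial_z/|\partial_z|+O(f')$. Thus
\[
dr(V)=(1+O(z))\,\xi+O(f').
\]

We now express these bounds in terms of $r$. Choose $K\ge1$ such that $[z,z+f(z)]\subset[r-Kf(r),r+Kf(r)]$ on $X$, and let
\[
\Delta(r)=f'(r+Kf(r))-f'(r-Kf(r)).
\]
Then $D(z)$, $D(r)$ and $|f'(z)-f'(r)|$ are at most $\Delta(r)$. By \eqref{eq:window}, $\Delta=o(f')$ and $f(z)/f(r)=1+O(f'(r))$. For constants $1\ll C_1\ll C_2$, the functions
\[
\kappa=C_1\Bigl(1+\frac\Delta f\Bigr),\qquad b=C_1q,\qquad\eps(r)=C_2\sup_{w\le r}\Bigl(w+f'(w)+\frac{\Delta(w)}{f'(w)}\Bigr)
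\]
therefore satisfy \eqref{eq:W1}--\eqref{eq:W3}. They satisfy \eqref{eq:W0} and $b=O(f')$ by \eqref{eq:q} and $1/\lambda\le r$.

The function $\Delta(r)$ is the integral of $f''(w)$ over $|w-r|\le Kf(r)$, and on this range $\frac12f(w)\le f(r)\le2f(w)$. Fubini's theorem gives $\int_0^R\Delta/f\le8K\int_0^{2R}f''<\infty$, so $\kappa$ is integrable. Finally, for $f(z)=z^k$ we have $\Delta=O(r^{2k-2})$, which gives the stated rates.
\end{proof}

\subsection{Subanalytic cusps}\label{sec:suban}

We restrict $X$ to a small ball, so that all sets and functions below to which we apply the following facts are globally subanalytic. For the first two facts see \cite{BM,Val}. The third is the theorem of Comte, Lion and Rolin \cite{CLR}.

\begin{enumerate}[label=(S\arabic*)]
\item Subanalytic functions of one variable have convergent Puiseux expansions at $0$. A point in the closure of a subanalytic set is the endpoint of a subanalytic arc in that set.
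\item In a bounded subanalytic family of sets of dimension at most $d$, the $d$-dimensional volumes are bounded.
\item In any such family, bounded or not, the volume is, where finite, a polynomial in subanalytic functions of the parameter and their logarithms.
\end{enumerate}

Apply (S3) to the regions under graphs, and use (S1). It follows that the integral over $Y_r$ of a continuous subanalytic function on $X\setminus\{0\}$ either vanishes for small $r$ or has the form
\begin{equation}\label{eq:loglaw}
(a+o(1))\,r^\nu|\log r|^j\qquad\text{with }a\ne0,\ \nu\in\mathbb Q,\ j\in\Z_{\ge0}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:aw}(c)]
\emph{Step 1: the links.} A subanalytic arc $\beta$ in $X$ ending at $0$ can be parametrised by $r$. By (S1), $|\beta'|\to1$ and $\beta''=o(1/r)$. Since $dr(\beta')=1$, the second part of (S1) shows that $|\nabla r|\to1$ on $X$. In particular $X\setminus\{0\}$ is an annulus foliated by the circles $Y_r$. Let $n=\nabla r/|\nabla r|$, and let $e$ be a unit tangent field of these circles. Fix one arc $\beta$. The angle between $\beta'$ and $n$ tends to $0$.

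The diameter of $Y_r$ is subanalytic and $o(r)$, so it is comparable to $r^k$ for some $k>1$. By (S2), applied to the translated and rescaled links, so is the length $L(r)$ of $Y_r$. By \eqref{eq:loglaw}, $L\sim cr^k$ (compare \cite{Gr}).

Let $l$ be arclength on $Y_r$, measured from $\beta$, and let $\mathrm{II}$ be the second fundamental form of $X$. The geodesic curvature of $Y_r$ is
\[
k_g=\ip{\nabla_en}{e}=\frac1{|\nabla r|}\Bigl(\frac1r+\Bigl\langle\frac xr,\mathrm{II}(e,e)\Bigr\rangle\Bigr).
\]
The component of $x/r$ normal to $X$ tends to $0$. The integral $\oint|\mathrm{II}(e,e)|\,dl$ is at most the length of the curve $\{(x,e(x)):x\in Y_r\}$, which is bounded by (S2). Hence $\oint|k_g|\,dl\to0$.

Let $K$ be the Gauss curvature. The form $K\,dA$ is the pull-back of a smooth form on the oriented Grassmannian under the Gauss map, whose graph has finite area by (S2). So $r\mapsto\oint|K|\,dl$ is integrable. By \eqref{eq:loglaw},
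\begin{equation}\label{eq:K}
\oint_{Y_r}|K|\,dl=o(1/r).
\end{equation}

\emph{Step 2: the vector field.} Put $\Omega(r)=\oint k_g\,dl$. Define $\psi$ on each $Y_r$ by $\partial_l\psi=\Omega/L-k_g$, choosing its small initial value so that
\[
T=\cos\psi\;n+\sin\psi\;e
\]
equals $\beta'/|\beta'|$ on $\beta$. Then $\psi$ is smooth and single valued, and $\psi\to0$ uniformly. Let $T^\perp=-\sin\psi\,n+\cos\psi\,e$ and $\chi=\ip{T^\perp}{\cdot}$, and define the form $\omega$ by $\nabla_VT=\omega(V)T^\perp$. By construction $\omega(e)=\Omega/L$. The structure equations say that
\[
d\omega(n,e)=-K,\qquad d\chi(n,e)=\omega(T^\perp),\qquad de^\flat(n,e)=k_g,
\]
where $e^\flat=\ip{e}{\cdot}$.

\emph{Step 3: the estimates.} Cut the annulus along $\beta$. For a smooth $1$-form $\alpha$, let $S_\alpha$ be its primitive along the circles $Y_r$, starting from $\beta$. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
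dS_\alpha=\alpha+\Bigl(\int_0^l\frac{d\alpha(n,e)}{|\nabla r|}\,dl-\alpha(\beta')\Bigr)dr,
\qquad\frac d{dr}\oint\alpha=\oint\frac{d\alpha(n,e)}{|\nabla r|}\,dl .
\end{equation}
We use this three times.

For $\alpha=e^\flat$ we have $S_\alpha=l$. Step 1 gives $dS_\alpha=e^\flat+o(1)$ and $L'=o(1)$. Thus $L\,d(l/L)=\chi+o(1)$.

For $\alpha=\omega$ we have $S_\alpha=\Omega l/L$ and $\omega(\beta')=O(|\beta''|)=o(1/r)$. By \eqref{eq:K}, $\Omega'=o(1/r)$ and $dS_\alpha=\omega+o(1/r)$. Therefore
\begin{equation}\label{eq:omega}
\omega=\frac\Omega L\bigl(\chi+o(1)\bigr)+o(1/r).
\end{equation}

For $\alpha=\chi$ put $\mathcal L=\oint\chi$, so that $\mathcal L\sim L$. Equations \eqref{eq:stokes} and \eqref{eq:omega} give
\[
\frac{r\mathcal L'}{\mathcal L}=(1+o(1))\frac{r\Omega}L+o(1).
\]
By \eqref{eq:loglaw}, $r\Omega/L$ has a limit in $[-\infty,\infty]$. By l'H\^opital's rule this limit equals $\lim\log\mathcal L/\log r=k$. Since $\lambda=k/r$, \eqref{eq:omega} becomes
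\begin{equation}\label{eq:omega2}
\omega=\lambda\chi+o(\lambda).
\end{equation}

Now define $y=S_\chi/\mathcal L$ modulo $1$. Since $\chi(e)>0$, the pair $(r,y)$ is a smooth coordinate system on the annulus, and $\beta=\{y=0\}$. We have $\chi(\beta')=0$, so \eqref{eq:stokes} and \eqref{eq:omega2} give $dS_\chi=\chi+\lambda(S_\chi+o(L))\,dr$ and $\mathcal L'=\lambda(\mathcal L+o(L))$. Hence
\begin{equation}\label{eq:dy}
dy=\chi/\mathcal L+o(\lambda),\qquad\mathcal L\sim f .
\end{equation}
Finally, $dr=\ip{T}{\cdot}+o(1)$.

Let $b_1(r)\to0$ be continuous and nondecreasing, and let it bound this last error as well as the relative errors in \eqref{eq:omega2} and \eqref{eq:dy}. Then
\[
b(r)=\frac1r\int_r^{2r}b_1,\qquad\kappa=b\lambda,\qquad\eps(r)=2b_1(2r)
\]
satisfy \eqref{eq:W0}--\eqref{eq:W2} and the signed form of \eqref{eq:W3}.
\end{proof}

\end{document}
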